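# The Jellett–Liebmann theorem in $\mathbb H^n\times\mathbb R$ and $\mathbb S^n\times\mathbb R$ without convexity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every closed connected hypersurface immersed in $\mathbb H^n\times\mathbb R$ with constant $r$-th mean curvature, $r\ge2$, is an embedded rotational sphere. No convexity, embeddedness or topological assumption is made. In $\mathbb S^n\times\mathbb R$ the unconditional statement is false, and we characterize the rotational spheres by an unlinking condition. We also treat constant scalar curvature, elliptic Weingarten relations, and immersed hypersurfaces bounded by a round sphere.

## 1. Introduction

Throughout, $n\ge2$, $M$ is a connected Riemannian $n$-manifold without boundary, and all immersions are smooth. We write $\pi$ and $t$ for the projections of $M\times\mathbb R$ onto its factors. For a hypersurface $f:\Sigma\to M\times\mathbb R$ with unit normal $N$, let $A=-\nabla N$ be the shape operator, also viewed as a bilinear form. Let $k=(k_1,\dots,k_n)$ be its eigenvalues, and put
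$$H_r=\sigma_r(k),\qquad \Theta=\langle N,\partial_t\rangle .$$

### Known results

De Lima, Manfio and dos Santos [LMS] construct rotational spheres of constant $H_r$ in $\mathbb S^n\times\mathbb R$ for all $H_r>0$. In $\mathbb H^n\times\mathbb R$ such spheres exist exactly when $H_r>\binom{n-1}{r}$ [ES, LMS].

For $n\ge3$, a closed connected hypersurface of constant $H_r$ in these spaces was known to be a rotational sphere under either of the following hypotheses.

* **Strict convexity.** This is the Jellett–Liebmann theorem of [LMS, §8]; the case $r=1$ is in [L]. It was extended to strictly convex elliptic Weingarten hypersurfaces in [LRS]. Strict convexity is automatic when $r=n$ and $H_n\neq0$.
* **Embeddedness.** In $\mathbb H^n\times\mathbb R$ this is due to Elbert and Sa Earp [ES]. In $\mathbb S^n\times\mathbb R$ one also assumes that the hypersurface lies over an open hemisphere; see [CR] and [LMS, §8].

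For $n=2$, see [AR, EGR]. In Euclidean space, You and Zhang [YZ] recently solved Yau's problem by proving that closed immersed hypersurfaces of constant scalar curvature are round. The case $n=3$ is due to F. Li [Li]. I know of no corresponding result in the curved products.

### New results

For $M=\mathbb S^n$ we use the following unlinking condition.

> **(U)** There is a great $(n-2)$-sphere $E\subset\mathbb S^n$, disjoint from $\pi f(\Sigma)$, such that the induced map $\pi_1(\Sigma)\to\pi_1(\mathbb S^n\setminus E)=\mathbb Z$ is zero.

It holds if $\pi f(\Sigma)$ lies in an open hemisphere. It also holds if $b_1(\Sigma)=0$ and $\pi f(\Sigma)$ merely misses one great $(n-2)$-sphere.

**Theorem A.** *Let $2\le r\le n$. Let $f:\Sigma\to M\times\mathbb R$ be a closed connected immersed hypersurface with constant $H_r$.*

1. *If $M=\mathbb H^n$, then $f$ is an embedding onto a rotational sphere of [LMS].*
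2. *If $M=\mathbb S^n$ and $H_r\ne0$, the same conclusion holds if and only if (U) holds.*

Thus in $\mathbb H^n\times\mathbb R$ both earlier hypotheses can be deleted in the whole remaining range $2\le r\le n-1$. In $\mathbb S^n\times\mathbb R$, Section 7 shows that a hypothesis is needed for each such $r$, and that the linking part of (U) cannot be dropped.

Theorem A follows from a more general statement. Call $f$ *elliptic Weingarten* if $\mathcal W(k,\Theta^2)$ is constant, where:

* $k$ stays in an open, convex, permutation-invariant set $\Gamma\subset\mathbb R^n$;
* $\mathcal W$ is smooth on $\Gamma\times[0,1]$, is symmetric in $k$, and satisfies $\partial\mathcal W/\partial k_i>0$.

We replace strict convexity by the condition

> **(P)** $H_1-k_i>0$ for all $i$. Equivalently, $A$ has positive trace on every hyperplane of $T\Sigma$.

Condition (P) implies that $H_1>0$ and that at least two of the $k_i$ are positive. The other $n-2$ may be negative.

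**Theorem B.** *Let $f:\Sigma\to M\times\mathbb R$ be a closed connected elliptic Weingarten hypersurface satisfying (P). Both conditions are automatic if $H_r$ is a nonzero constant for some $r\ge2$.*

1. *For every $M$, the hypersurface is a symmetric bigraph over an immersed domain. That is, $\Sigma$ is the double of a compact connected manifold $\Omega$, and $f=(\psi,\mu\pm u)$ on the two halves. Here $\psi:\Omega\to M$ is an immersion, $\mu\in\mathbb R$, and $u$ is continuous, zero on $\partial\Omega$, and smooth and positive inside.*
2. *If $M=\mathbb H^n$, or if $M=\mathbb S^n$ and (U) holds, then $f$ is an embedding onto a rotational sphere.*

Strictly convex hypersurfaces satisfy (P). The proof in [LMS, §8] shows that closed ones of constant $H_r$ in $\mathbb S^n\times\mathbb R$ lie over an open hemisphere. So Theorem B also strengthens the case $r=1$ of that theorem. Part 1 applies to all the rank one symmetric spaces considered in [LMS], although we do not prove rotational symmetry in the non-real ones.

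Next is the analogue of Yau's problem. In $\mathbb H^n\times\mathbb R$, constant scalar curvature is a different condition from constant $H_2$.

**Corollary C.** *For $n\ge3$, every closed connected hypersurface immersed in $\mathbb H^n\times\mathbb R$ with constant scalar curvature is an embedded rotational sphere.*

**Theorem D.** *Let $M=\mathbb H^n$ or $\mathbb R^n$, and let $2\le r\le n$. Let $f:\Sigma\to M\times\mathbb R$ be a compact connected immersed hypersurface with constant $H_r\ne0$. Suppose $f$ maps $\partial\Sigma$ diffeomorphically onto a geodesic sphere of $M\times\{0\}$. Then $f$ is an embedding onto a rotational disc. In $\mathbb R^{n+1}$ the disc is a spherical cap. In $\mathbb H^n\times\mathbb R$ it is congruent to a cap of the sphere or entire graph of [LMS, Theorem 1].*

Theorem D appears to be new even in $\mathbb R^{n+1}$, where Alías and Malacarne [AM] proved it for embedded hypersurfaces. It is false for $r=1$, by Kapouleas's examples in $\mathbb R^3$ [K].

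### Method and credit

We first show that, for every $M$, a closed hypersurface satisfying (P) bounds an immersed domain. We then apply Alexandrov reflection [A] inside that domain.

For $M=\mathbb R^n$ this filling theorem is due to You and Zhang [YZ], and sweeping by hyperplanes goes back to Gromov [G]. The device of attaching the outer side of a sheet to obtain a covering space is also in [YZ]. Their proof uses a Euclidean rolling theorem and a generic linear height function. We replace both by a local fact: under (P), the outer sides of any two sheets through a point overlap. We then extend the filling by small bumps, in the manner of Andreotti and Grauert. This requires neither genericity nor any assumption on the curvature of $M$.

## 2. Preliminaries

The Gårding cone $\Gamma_r=\{\sigma_1>0,\dots,\sigma_r>0\}$ is convex and is a connected component of $\{\sigma_r\ne0\}$. On it, $\partial\sigma_j/\partial k_i>0$ for $j\le r$. See [CNS].

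**Lemma 1.** *Let $\Sigma$ be connected, possibly with boundary, and let $r\ge2$. Suppose that $H_r$ never vanishes, and that $A\ge0$ at some point for some choice of normal. Then there is a global unit normal for which $k\in\Gamma_r$ and (P) holds.*

*Proof.* At the given point at least $r$ of the $k_i$ are positive, so $k\in\Gamma_r$. Consider the double cover of $\Sigma$ formed by all unit normals. On the component containing the given normal, $k$ stays in $\Gamma_r$. Hence $H_1>0$ there, so this component contains no pair of opposite normals and defines a global $N$. Finally, $H_1-k_i=\partial\sigma_2/\partial k_i>0$. ∎

At a lowest point of a closed hypersurface, $A\ge0$ for $N=\partial_t$. This proves the assertion in Theorem B that its hypotheses are automatic.

We use two standard facts about elliptic Weingarten hypersurfaces.

**(T) Tangency.** Suppose two ordered graphs solve the same relation and are tangent at a point, with the same normal. Then they coincide near that point. The point may be interior, or may lie on the flat boundary of a common half-ball domain.

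Indeed, the self-adjoint operators with spectrum in $\Gamma$ form a convex set. So near the point, the difference of the graph functions solves a linear elliptic equation. The strong maximum principle or Hopf's lemma then applies.

**(J) Jacobi fields.** If the flow of a Killing field $Z$ preserves the relation, then $\langle N,Z\rangle$ solves the linearized equation. Hence, on a connected open set where this function is nonnegative, it is either positive or identically zero.

## 3. The filling theorem

Let $V\subset M\times\mathbb R$ be open. A *filling of $f$ over $V$* is a proper immersion $F:W^{n+1}\to V$ such that $\partial W=f^{-1}(V)$, $F|_{\partial W}=f$, and $N$ points into $W$. We allow $W$ to be empty or disconnected.

Away from the image of $f$, the map $F$ is a proper local diffeomorphism. It is therefore a finite covering there, possibly with no sheets.

Fillings over $V_1$ and $V_2$ that are isomorphic over $V_1\cap V_2$ glue to a filling over $V_1\cup V_2$. The glued space is Hausdorff because two points with the same image lie in a common piece. The glued map is proper because properness is local in the target.

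In Lemmas 2 and 3, $J$ is an open interval containing $0$, $S$ has no boundary, and $f:S\to M\times J$ is a proper immersion satisfying (P). For $\phi\in C^\infty(M)$ put
$$X_\phi=\{(q,t)\in M\times J:\ t<\phi(q)\}.$$

**Lemma 2.** *Each point $p=(q,0)$ has a neighbourhood $U'=B'\times(-\delta',\delta')$ with the following property. If $\phi$ is sufficiently $C^2$-small on a fixed compact neighbourhood of $q$, then every filling over $X_\phi$ is isomorphic, over $U'\cap X_\phi$, to the restriction of a filling over $U'$.*

*Proof.* Choose a small neighbourhood $U=B\times(-\delta,\delta)$ of $p$, with $B$ a ball, so that $f^{-1}(U)$ is a finite disjoint union of sheets $S_i$ through $p$. There may be none. We arrange that $f$ embeds $S_i$ onto $\{g_i=0\}$, where $g_i\in C^\infty(U)$ and $\nabla g_i=N$ along $S_i$. Let $O_i=\{g_i\le0\}$ be the outer side of $S_i$. Let $\nu_i\in T_qM$ be the horizontal part of its normal at $p$, and let $A_i$ be its second fundamental form there.

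**Step 1: for all $i,j$, the set $\{g_i<0,\ g_j<0,\ t=0\}$ accumulates at $p$.**

Consider the horizontal curve $c(\sigma)=(\exp_q(\sigma v+\frac12\sigma^2w),0)$ for small $\sigma>0$. Then $g_i(c(\sigma))=\sigma\langle\nu_i,v\rangle+O(\sigma^2)$. Since the slice is totally geodesic, for $v\perp\nu_i$ we have
$$g_i(c(\sigma))=\tfrac12\sigma^2\big(\langle\nu_i,w\rangle-A_i(v,v)\big)+O(\sigma^3).$$
The following choices make both $g_i$ and $g_j$ negative along $c$.

* Suppose $\nu_i,\nu_j$ are nonzero and do not point in opposite directions. Choose $v$ having negative inner product with both.
* Suppose $\nu_j=-a\nu_i\ne0$ with $a>0$. By (P), the form $aA_i+A_j$ has positive trace on the $(n-1)$-plane $\nu_i^\perp\subset T_qM$. Choose $v$ in this plane with $aA_i(v,v)+A_j(v,v)>0$. Then choose $w$ with
$$-A_j(v,v)/a<\langle\nu_i,w\rangle<A_i(v,v).$$
* Suppose $\nu_i=0\ne\nu_j$. The set $\{v:A_i(v,v)>0\}$ is open, nonempty and invariant under $v\mapsto -v$. Choose $v$ in it with $\langle\nu_j,v\rangle<0$.
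* Suppose $\nu_i=\nu_j=0$. Let $e_1,\dots,e_n$ be an orthonormal eigenbasis of $A_i$. Every $v=\pm e_1\pm\dots\pm e_n$ has $A_i(v,v)=\operatorname{tr}A_i>0$. The average of $A_j(v,v)$ over all signs is $\operatorname{tr}A_j>0$, so one of these vectors works.

**Step 2: for each $i$ there is a neighbourhood $V_i\subset U$ of $p$ such that $O_i\cap V_i\cap X_\phi$ is connected for all small $\phi$.**

If $\nu_i\ne0$, complete $g_i$ and $t$ to coordinates $(g_i,y,t)$ centred at $p$. Let $V_i$ be a small cube $(-a,a)^{n+1}$. For small $\phi$, the function $t-\phi\circ\pi$ increases with the last coordinate and is negative where $t\le-a/2$. Decreasing that coordinate joins every point of our set to its convex subset $\{g_i\le0,\ t\le-a/2\}$.

If $\nu_i=0$, then in a small box $Q\times(-c,c)$ the sheet is a graph $t=\beta$ with $|\beta|<c/2$. If its normal at $p$ is $\partial_t$, then $O_i=\{t\le\beta\}$, and moving downwards again proves connectedness.

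Suppose instead that the normal is $-\partial_t$. Then $O_i=\{t\ge\beta\}$, and $\operatorname{Hess}(-\beta)(q)=A_i$ is positive definite on some $2$-plane. Take normal coordinates $(y,z)\in\mathbb R^2\times\mathbb R^{n-2}$ adapted to this plane. Shrink $Q$ to $\{|y|<a,\ |z|<b\}$, with $a$ small and $b\ll a$. On $\overline Q$, the function $-\beta$ then has positive definite Hessian in $y$, and it is positive on the shell $|y|\ge a/2$. The same holds for $\phi-\beta$ when $\phi$ is small.

A convex function on a line is nondecreasing in at least one direction from any given point. So each point of $Q\cap\{\phi>\beta\}$ can be joined to the shell within this set. The shell is connected, because $y\in\mathbb R^2$. Hence $Q\cap\{\phi>\beta\}$ is connected, and so is the region $\{\beta\le t<\phi\}$ over it. Take $V_i=Q\times(-c,c)$.

**Step 3: conclusion.**

Choose $U'\subset U$ inside all the $V_i$. By Step 1 and openness, $O_i\cap O_j\cap U'$ contains a point with $t<0$. It therefore meets $X_\phi$ when $\phi$ is small.

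Given a filling $F$ over $X_\phi$, attach to $F^{-1}(U\cap X_\phi)$ one copy of $O_i\cap X_\phi$ along $S_i\cap f^{-1}(X_\phi)$, for each $i$. The resulting manifold has no boundary, and it maps to $U\cap X_\phi$ by a proper local homeomorphism. Since $U\cap X_\phi$ is contractible, this manifold is a finite disjoint union of copies of $U\cap X_\phi$.

By Step 2, the part of the $i$-th attached piece over $U'$ lies in a single copy. Different indices give different copies, because the attached pieces are disjoint while their images in $U'$ overlap.

Thus, over $U'\cap X_\phi$, the filling is the disjoint union of the inner sides $\{g_i\ge0\}$ and some full copies. The same description defines a filling over $U'$. ∎

**Lemma 3.** *Suppose $\pi f(S)$ lies in a compact set $K$. For all sufficiently small $\varepsilon>0$, every filling over $X_{-\varepsilon}$ with image in $K\times\mathbb R$ extends to a filling over $X_\varepsilon$ with image in $K\times\mathbb R$.*

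*Proof.* Cover $K\times\{0\}$ by neighbourhoods $U'_j=B_j'\times(-\delta_j',\delta_j')$, $1\le j\le m$, from Lemma 2. Choose $\chi_j\in C_c^\infty(B_j')$ with $\chi_j\ge0$ and $\sum\chi_j\le1$, and with $\sum\chi_j=1$ near $K$. Put
$$\phi_j=-\varepsilon+2\varepsilon(\chi_1+\dots+\chi_j),\qquad 0\le j\le m .$$
For small $\varepsilon$, Lemma 2 applies to all these functions, and
$$X_{\phi_j}=X_{\phi_{j-1}}\cup(U_j'\cap X_{\phi_j}).$$
The two open sets on the right intersect in $U'_j\cap X_{\phi_{j-1}}$. So Lemma 2 and gluing extend the filling successively to $X_{\phi_m}$.

Over a vertical line with base point outside $K$, the extension is a covering with empty lower fibres, so it is empty. The image therefore lies in $K\times\mathbb R$. Since $\phi_m=\varepsilon$ near $K$, we have a filling over $X_\varepsilon$. ∎

**Theorem 4.** *For every $M$, a closed immersed hypersurface of $M\times\mathbb R$ satisfying (P) has a compact filling $F:W\to M\times\mathbb R$. If $\Sigma$ is connected, so is $W$.*

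*Proof.* Let $K=\pi f(\Sigma)$. Consider the levels $c$ for which there is a filling over $\{t<c\}$ whose image lies in $K\times\mathbb R$ and is bounded below. They form a nonempty interval unbounded below. If its supremum were finite, Lemma 3 at that level would give a contradiction.

Take such a filling with $c>\max_\Sigma t$. Above $\max_\Sigma t$ it is a covering with some number $d\ge0$ of sheets. Choose a vertical line transverse to $f$. Going upwards along it, the number of preimages changes by $\operatorname{sign}\Theta$ for each point of $\Sigma$ crossed. So $d=\sum\operatorname{sign}\Theta$.

The same construction with $t$ reversed gives $-\sum\operatorname{sign}\Theta\ge0$. Hence $d=0$, and $W$ is compact. Finally, $t\circ F$ has no interior maximum, so every component of $W$ meets $\Sigma$. ∎

## 4. Reflection in an immersed domain

We use ambient spaces $Y\times\mathbb R$ with metric $g_Y+\omega^2ds^2$, where $\omega>0$ is a function on $Y$. There are three cases.

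* **(a)** $M\times\mathbb R$, with $s=t$.
* **(b)** $\mathbb H^n\times\mathbb R$, with the hyperboloid written as $(\omega\cosh s,\omega\sinh s,z)$, where $(\omega,z)\in\mathbb H^{n-1}$. Here $\partial_s$ generates the translations along a chosen geodesic. We also allow $\mathbb R^n\times\mathbb R$, with $s$ a linear coordinate on $\mathbb R^n$.
* **(c)** The universal cover of $(\mathbb S^n\setminus E)\times\mathbb R$. Here $\mathbb S^n\setminus E$ is written as $(\omega\cos s,\omega\sin s,z)$, where $(\omega,z)\in\mathbb S^{n-1}$ and $\omega>0$.

In each case, translations and reflections in $s$ are isometries that preserve $\Theta^2$. Put $Z=\partial_s$ and $\zeta=\langle N,Z\rangle$. We pull back the metric, $s$ and $Z$ to any filling, and write $\Phi$ for the flow of $Z$.

**Proposition 5.** *Let $F:W^{n+1}\to Y\times\mathbb R$ be an immersion of a compact connected manifold. Suppose $\Sigma=\partial W$ is connected and is elliptic Weingarten for the inward normal. Then there is $\mu\in\mathbb R$ with the following properties.*

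1. *On $\Sigma$ we have $\operatorname{sign}\zeta=\operatorname{sign}(\mu-s)$.*
2. *The set $\Omega=W\cap\{s=\mu\}$ is a compact connected manifold with boundary, and $(y,a)\mapsto\Phi_a(y)$ identifies $\{(y,a):y\in\Omega,\ |a|\le u(y)\}$ with $W$. Here $u$ is continuous, zero on $\partial\Omega$, and smooth and positive inside.*

*In particular, $(y,a)\mapsto(y,-a)$ is an isometry of $W$ covering the reflection in $\{s=\mu\}$.*

*Proof.* Add an outer collar to $W$, so that $F$ extends as a local isometry. A *segment* means a compact piece of a flow line contained in $W$, possibly a single point. Put
$$\tau_\mu(x)=\Phi_{2(\mu-s(x))}(x).$$
Call $\mu$ *admissible* if every $x\in W$ with $s(x)\le\mu$ is joined to $\tau_\mu(x)$ by a segment. In that case $\tau_\mu$ is a local isometry near $W\cap\{s\le\mu\}$, since it covers a reflection. By compactness, the admissible numbers form an interval $(-\infty,\lambda]$ with $\lambda$ finite.

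A *contact* is a segment with endpoints $x,x'\in\Sigma$, where we require $\zeta(x)=0$ if $x=x'$. Its *level* is $\frac12(s(x)+s(x'))$.

**Step 1: if $\mu$ is admissible, then $\zeta>0$ on $\Sigma\cap\{s<\mu\}$.**

Admissibility gives $\zeta\ge0$ there. Each component of this set contains a minimum point of $s$. At that point $Z$ is normal to $\Sigma$, so $\zeta\ne0$. Now apply (J).

**Step 2: there is a contact of level $\mu\le\lambda$.**

Take $\mu_j\downarrow\lambda$ with $\mu_j>\lambda$. Since $\mu_j$ is not admissible, some maximal segment, from $x_j$ to $x'_j$, has $s(x_j)+s(x_j')<2\mu_j$. By maximality, its endpoints lie in $\Sigma$ and $\zeta(x_j)\ge0\ge\zeta(x'_j)$. A subsequence of these segments converges to the required contact.

**Step 3: $\Sigma$ is symmetric.**

Write $\tau=\tau_\mu$ for the level just found. The set
$$\{x\in\Sigma:\ s(x)<\mu,\ \tau(x)\in\Sigma\}$$
is closed in $\Sigma\cap\{s<\mu\}$. Near any of its points $x$, the map $\tau$ sends $W$ into $W$. So $\tau(\Sigma)$ touches $\Sigma$ from inside at $\tau(x)$, with the same normal. By (T), the set is also open.

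The set is nonempty if our contact has distinct endpoints. Suppose instead that the contact is a single point. Near it, choose coordinates $(y',y_n)$ on $Y$ such that
$$W=\{y_n\ge w(y',s)\}.\tag{1}$$
Admissibility gives $w(y',s)\ge w(y',2\mu-s)$ for $s\le\mu$. The two sides agree to first order at the contact. So they coincide nearby by (T), and the set is again nonempty.

It therefore contains a component $C$ of $\Sigma\cap\{s<\mu\}$. Let $x\in\overline C\setminus C$. Then $s(x)=\mu$, and $x$ is a limit of nondegenerate segments with both endpoints in $\Sigma$. Rolle's theorem gives $\zeta(x)=0$.

Use a chart (1) at $x$. The half of $\Sigma$ with $s<\mu$ lies in $C$, and the other half is its mirror image. Thus $\overline C\cup\tau(\overline C)$ is open and closed in $\Sigma$, so it equals $\Sigma$.

**Step 4: conclusion.**

Assertion 1 follows from Steps 1 and 3, because $\tau$ preserves $N$ and reverses $Z$.

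In a chart (1), $\zeta$ has the sign of $-\partial_sw$. Hence the maximal segment through a point of $\Sigma\cap\{s=\mu\}$ is that point alone. Every other maximal segment starts where $\zeta\ge0$, hence at some $x\in C$. It reaches $\tau(x)$ and ends there, since $\zeta(\tau(x))<0$.

The level $\{s=\mu\}$ is transverse to $\Sigma$, so $\Omega$ is a manifold with boundary. The map $x\mapsto\Phi_{\mu-s(x)}(x)$ is a continuous bijection $\overline C\to\Omega$, hence a homeomorphism. Since $\zeta>0$ on $C$, it maps $C$ diffeomorphically onto the interior of $\Omega$. Define $u$ at the image of $x$ to be $\mu-s(x)$. This proves assertion 2. ∎

## 5. Closed hypersurfaces

### Proof of Theorem B

Take the filling $W$ from Theorem 4 and apply Proposition 5 in case (a). This gives part 1, with $\psi=\pi\circ F|_\Omega$. From now on $\Omega$ and $u$ refer to this application.

It follows that $\pi F(W)=\pi f(\Sigma)$. Also, $W$ deformation retracts onto the lower half of $\Sigma$, so $\pi_1(\Sigma)\to\pi_1(W)$ is onto. Under (U), the map $F$ therefore lifts to the universal cover in case (c).

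For part 2, let $x_0$ be a lowest point of $\Sigma$. Let $\tilde o\in\operatorname{int}\Omega$ be the point vertically above it, and put $o=\psi(\tilde o)$. Identify $T_{\tilde o}\Omega$ with $T_oM$. Let $G\subset O(T_oM)$ consist of the differentials of those isometries of $\Omega$ that fix $\tilde o$ and preserve $u$.

Apply Proposition 5 in case (b) or (c). Now $Z$ is horizontal and $N(x_0)$ is vertical, so $\zeta(x_0)=0$. The mirror therefore contains $x_0$, and hence $\tilde o$. The resulting isometry of $W$ preserves $t$, so it preserves $\Omega$ and $u$. Thus $G$ contains the reflection $R_v$ in $v^\perp$, where $v=Z(o)/|Z(o)|$.

In $\mathbb H^n$, every unit vector $v$ arises in this way. In $\mathbb S^n$, condition (U) persists when $E$ is moved by a small rotation fixing $o$. So we obtain all $v$ in a neighbourhood of some $v_0$. The products $R_vR_{v_0}$ give all small rotations in each $2$-plane containing $v_0$, and their powers give all rotations in these planes. In both cases, $G$ is transitive on unit vectors.

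Let $R=\operatorname{dist}_\Omega(\tilde o,\partial\Omega)$. The map $\exp_{\tilde o}$ is defined on the closed $R$-ball. By transitivity, it sends the whole boundary of that ball into $\partial\Omega$. Moreover,
$$\psi\circ\exp_{\tilde o}=\exp_o .$$
In the spherical case $R<\pi/2$, since $\psi(\Omega)$ misses $E$ and $\operatorname{dist}(o,E)\le\pi/2$.

Hence $\exp_{\tilde o}$ is an embedding of the closed ball that takes boundary to boundary. Its image is open and closed, so it is all of $\Omega$. Therefore $\psi$ is an isometry onto a geodesic ball, and $u$ is radial. ∎

### Proof of Theorem A

A closed hypersurface of $\mathbb H^n\times\mathbb R$ is strictly convex at a point farthest from any fixed point. So $H_r\ne0$ in part 1 as well. By Theorem B, assuming (U) in part 2, $f$ is an embedding onto a rotational sphere. It remains to identify this sphere.

Let $\ell$ be the distance to $o$. Write the lower half as $t=\varphi(\ell)$ and put $\rho=\varphi'/\sqrt{1+\varphi'^2}$. Let $\mathrm{sn}$ denote $\sinh$ or $\sin$, according to $M$, and put $\mathrm{ct}=\mathrm{sn}'/\mathrm{sn}$. The principal curvatures are $\rho\,\mathrm{ct}$, with multiplicity $n-1$, and $k_n=\rho'$. Hence
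$$H_r=\binom{n-1}{r}(\rho\,\mathrm{ct})^r+\binom{n-1}{r-1}(\rho\,\mathrm{ct})^{r-1}k_n.\tag{2}$$
Since $\rho(0)=0$, integration gives
$$\mathrm{sn}^{n-r}(\ell)\,\rho^r(\ell)=rH_r\binom{n-1}{r-1}^{-1}\int_0^\ell \mathrm{sn}^{n-r}\,\mathrm{ct}^{1-r}.\tag{3}$$
This is the profile of [LMS, Theorems 1 and 4].

Conversely, for $r\ge2$ the sphere of [LMS] in $\mathbb S^n\times\mathbb R$ lies over a ball of radius less than $\pi/2$, because the integral in (3) diverges at $\pi/2$. So it satisfies (U). ∎

### Proof of Corollary C

The Gauss equation gives
$$\mathrm{Scal}=2H_2-(n-1)(n-2+2\Theta^2).$$
Thus $H_2-(n-1)\Theta^2$ is constant.

Consider a point of $\Sigma$ farthest from a vertical line. There $\Theta=0$. Comparison with the enclosing cylinder shows that $A\ge0$ has rank at least $n-1\ge2$. So the constant is positive, and $H_2>0$ everywhere.

By Lemma 1, $k\in\Gamma_2$ and (P) holds. Apply Theorem B with $\mathcal W=\sigma_2(k)-(n-1)\Theta^2$. ∎

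## 6. Proof of Theorem D

Let the boundary sphere be $\partial B_R(o)\times\{0\}$, and let $\ell$ be the distance to $o$ in $M$. For $M=\mathbb R^n$, put $\mathrm{sn}(\ell)=\ell$.

**Behaviour at the boundary.** Since $H_r\ne0$, the hypersurface is not contained in $\{t=0\}$. For large $|c|$ and a suitable sign of $c$, the distance from $(o,c)$ therefore attains its maximum on $\Sigma$ at an interior point. There $A$ is definite. By Lemma 1, $k\in\Gamma_r$ and (P) holds.

The trace of $A$ on $T\partial\Sigma$ is $-(n-1)\,\mathrm{ct}(R)\langle N,\partial_\ell\rangle$. So (P) gives
$$\langle N,\partial_\ell\rangle<0\quad\text{on }\partial\Sigma.\tag{4}$$
In particular, $\Sigma$ is transverse to the slice along its connected boundary. After reflecting $t$ if necessary, it leaves the boundary upwards.

**A filling with one flat face.** For small $\delta$, the set $f^{-1}\{|t|<\delta\}$ is a disjoint union $T\sqcup S$. Here $T$ is a collar of $\partial\Sigma$, embedded as a radial graph over $\partial B_R(o)\times[0,\delta)$. The rest, $S$, has no boundary and is properly immersed in the slab.

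Sweep upwards as in Theorem 4. Cross the level $0$ by applying Lemma 3 to $S$ alone. Then add, as a disjoint piece, the solid region enclosed by $T$ and $\overline B_R(o)\times\{0\}$, up to the height already reached. Continue with Lemma 3, using intervals $J$ of positive heights.

Above $\max_\Sigma t$ the result is a covering with image over a compact subset of $M$. Since $M$ is connected and noncompact, this covering is empty. We obtain a compact immersed manifold with corners $W$, with $\partial W=\Sigma\cup D$ and $\Sigma\cap D=\partial\Sigma$. The face $D$ maps isometrically onto $\overline B_R(o)\times\{0\}$.

**Reflection.** Fix a unit vector $v\in T_oM$. Use case (b) for the geodesic through $o$ with velocity $v$, normalized by $s(o)=0$. We use the terminology from the proof of Proposition 5.

Along each orbit of $Z$, the distance $\ell$ is an even function of $s$, with positive derivative for $s>0$. By (4), $\operatorname{sign}\zeta=-\operatorname{sign}s$ on $\partial\Sigma$.

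Since $Z$ is tangent to $D$, maximal segments still end in $\Sigma$, and any segment that meets $D$ lies in $D$. It follows that *every contact meeting $D$ has level $0$*.

Suppose $\lambda<0$. Step 2 gives a contact of level $\mu<0$. All contacts of this level avoid $D$, so Step 3 applies unchanged. It produces a nonempty open and closed subset $\overline C\cup\tau(\overline C)$ of $\Sigma$. This subset consists of endpoints of contacts of level $\mu$, so it misses $\partial\Sigma$. That contradicts the connectedness of $\Sigma$.

Thus $0$ is admissible. Each component of $\Sigma\cap\{s<0\}$ either contains an interior minimum of $s$ or meets $\partial\Sigma$, where $\zeta>0$. As in Step 1,
$$\langle N,Z_v\rangle>0\quad\text{on }\Sigma\cap\{s_v<0\},\ \text{ for every }v.\tag{5}$$

**Rotational symmetry.** Consider a point of $\Sigma$ over $\exp_o(\ell w)$, where $\ell>0$ and $|w|=1$. There $s_v$ has the sign of $\langle v,w\rangle$. Since $Z_{-v}=-Z_v$, continuity and (5) give $\langle N,Z_v\rangle=0$ for $v\perp w$. These vectors $Z_v$ span the tangent space of the distance sphere about $o$. Taking also $v=-w$ in (5), we obtain
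$$N=-\rho\,\partial_\ell+\Theta\,\partial_t,\qquad\text{with }\rho>0\text{ off the axis }\{o\}\times\mathbb R .$$

The rotation fields about the axis are therefore tangent to $\Sigma$ and to $\partial\Sigma$. They generate isometries of $\Sigma$. A highest point $x_1$ is interior and has vertical normal, so it lies on the axis. The isometries fix $x_1$ and are transitive on directions there.

Hence all geodesics from $x_1$ minimize up to time $L=\operatorname{dist}(x_1,\partial\Sigma)$, when they reach $\partial\Sigma$. They are orthogonal to the rotation fields. They do not return to the axis, since a return would give a conjugate point. Consequently
$$f(\exp_{x_1}(\sigma w))=\big(\exp_o(\ell(\sigma)w),\,t(\sigma)\big),$$
with $\ell>0$ and $|t'|=\rho>0$ for $0<\sigma\le L$.

This map is an embedding of the closed $L$-ball. As in the proof of Theorem B, $\exp_{x_1}$ is onto $\Sigma$. So $f$ embeds $\Sigma$ as a rotational disc.

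Near $x_1$ its profile, turned upside down, is given by (3). Wherever $\ell>0$ and $\rho>0$, equation (2) expresses the curvature $k_n$ of the profile smoothly in terms of its position and direction. By uniqueness for ODEs, the whole profile is an arc of the profile of the stated sphere or entire graph. ∎

## 7. Sharpness in $\mathbb S^n\times\mathbb R$

**Proposition 6.** *Let $r\ge2$ and $1\le m\le n-r$. Every neighbourhood of a great sphere $\mathbb S^m\times\{0\}$ in $\mathbb S^n\times\mathbb R$ contains an embedded $\mathbb S^m\times\mathbb S^{n-m}$ with constant $H_r>0$.*

*Proof.* We use the graphs over parallel hypersurfaces of [LMS, §3]. Let $\ell$ be the distance to $\mathbb S^m$. Consider a graph $t=\varphi(\ell)$, with $\rho=\varphi'/\sqrt{1+\varphi'^2}$. Its principal curvatures are $\rho\cot\ell$ with multiplicity $n-m-1$, $-\rho\tan\ell$ with multiplicity $m$, and $\rho'$.

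Let $p_j(\ell)$ be $\sigma_j$ evaluated on $n-m-1$ copies of $\ell\cot\ell$ and $m$ copies of $-\ell\tan\ell$. It is smooth and even, and $p_j(0)=\binom{n-m-1}{j}$. In particular $p_{r-1}(0)>0$.

Substituting $\rho^r=c\,\ell^rg(\ell)$ turns the equation $H_r=c$ into
$$\ell g'+ag=b,\qquad a=r\Big(1+\frac{p_r}{p_{r-1}}\Big),\qquad b=\frac r{p_{r-1}}.$$
Put $a_0=a(0)>0$ and $\Lambda(\ell)=\int_0^\ell(a(x)-a_0)\,dx/x$. Then
$$g(\ell)=e^{-\Lambda(\ell)}\int_0^1x^{a_0-1}\,b(x\ell)\,e^{\Lambda(x\ell)}\,dx$$
is a smooth, even, positive solution near $0$. It does not depend on $c$.

Thus $\rho=c^{1/r}\ell g^{1/r}$ is smooth and odd, and $\rho'>0$ on a fixed interval $[0,\ell_0]$. For large $c$, the function $\rho$ reaches $1$ at some $\ell_1<\ell_0$. The graph is smooth over $\mathbb S^m$, since $\varphi$ is even.

Write $\rho=\sin\alpha$. In arclength, the profile solves
$$\dot\ell=\cos\alpha,\qquad \dot t=\sin\alpha,\qquad\dot\alpha=\rho'(\ell).$$
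It reaches $\alpha=\pi/2$ after length $O(c^{-1/r})$. By the symmetry of this system, it continues smoothly as its own mirror image. The result is an embedded thin tube about $\mathbb S^m$. The normal bundle of $\mathbb S^m$ is trivial, so the tube is $\mathbb S^m\times\mathbb S^{n-m}$. ∎

For $2\le r\le n-1$, take $m=1$. The tube misses $E\times\mathbb R$, where $E$ is the great $(n-2)$-sphere polar to $\mathbb S^1$, but it is not a sphere. So the linking part of (U) is needed.

For $2\le r\le n-2$, take $m=2$. The tube is simply connected, so (U) cannot be replaced by simple connectivity.
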